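\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\begin{flushleft}
\textbf{\Large Isotopy classes of monotone Lagrangians of $\C^n$ defined by two quadrics}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} A construction of Mironov and Panov turns a Delzant polytope $P$ into a closed Lagrangian $L_P\subset\C^n$, and Oganesyan showed that the monotone ones come exactly from Fano polytopes. We classify these monotone Lagrangians up to Hamiltonian isotopy whenever $P$ has two more facets than its dimension. Outside an explicit list of rigid polytopes, the only invariants are the dimensions of two spheres and one residue, defined up to sign. In particular $L_P$ does not remember $P$, contrary to a conjecture of Oganesyan and Sun.

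Under an arithmetic condition the residue is also invariant under Lagrangian isotopy. This gives arbitrarily many monotone embeddings of $S^{p-1}\times S^{q-1}\times T^2$ into $\C^{p+q}$ that are formally Lagrangian isotopic but not Lagrangian isotopic.

\tableofcontents

\section{Introduction}

Closed Lagrangians of $\C^n$ can be compared by smooth, Lagrangian or Hamiltonian isotopies. We recall some of what is known; see \cite{PS} for a survey.

\noindent - Product tori are classified up to Hamiltonian isotopy (Chekanov \cite{Ch1}), and $\C^3$ contains infinitely many classes of monotone tori (Auroux \cite{Au}).

\noindent - All Lagrangian tori in $\C^2$ are Lagrangian isotopic (Dimitroglou Rizell, Goodman, Ivrii \cite{DGI}).

\noindent - In higher dimensions the Lagrangian condition often forces the smooth isotopy class (Dimitroglou Rizell, Evans \cite{DE}; Nemirovski \cite{Ne}).

\medskip
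A large supply of examples comes from intersections of real quadrics. Each irredundant Delzant polytope $P$ with $n$ facets defines an embedded Lagrangian $L_P\subset\C^n$ \cite{Mi,MP}. Oganesyan \cite{O1} proved that $L_P$ is monotone exactly when $P$ is Fano. He used the minimal Maslov number $N_L$ to tell some of these Lagrangians apart, and deduced that smoothly isotopic Lagrangians need not be Lagrangian isotopic. Oganesyan and Sun \cite{OS} then conjectured a ``Lagrangian version of Delzant theorem'', according to which the Hamiltonian isotopy class of $L_P$ determines $P$. So the first question is:
\begin{center}
\emph{Which Fano polytopes give Hamiltonian isotopic Lagrangians?}
\end{center}
The number $N_L$ is a soft invariant, since regular homotopies through Lagrangian immersions preserve it. This suggests a second question:
\begin{center}
\emph{Can two Lagrangian embeddings into $\C^n$ fail to be Lagrangian isotopic\\ when there is no topological obstruction at all?}
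\end{center}
We answer the first question completely for two quadrics, and the second one affirmatively.

Let $p,q\geq2$, $n=p+q$, $b=(b_1,\dots,b_p)\in\Z_{\geq0}^p$ and $a,\delta>0$. We treat $b$ as a diagonal matrix and put $s=\sum b_i$, $d=q-s$. Define
\begin{equation}\label{L}
L(b;a,\delta)=\Big\{\big(e^{i\pi\varphi}e^{-i\pi tb}x,\ e^{i\pi t}u\big):\ |x|^2=a,\ \ |u|^2=\delta+\sum b_ix_i^2\Big\}\subset\C^p\times\C^q,
\end{equation}
where $x\in\R^p$, $u\in\R^q$ and $\varphi,t\in\R$. This Lagrangian fibers over $T^2$ with fiber $S^{p-1}\times S^{q-1}$.

By Kleinschmidt's classification \cite{Kl}, an irredundant Delzant polytope of dimension $n-2$ with $n$ facets corresponds to a system of quadrics as in \eqref{L} with $\min b_i=0$. The data are unique up to permuting the $b_i$ and, if $b=0$, exchanging the two factors. The polytope is Fano when $(a,\delta)$ is proportional to $(p,d)$. We always scale Fano polytopes so that
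\[
L_P=L(b;p,d),\qquad d=q-s>0,
\]
and we take $p\leq q$ if $s=0$. We call $(p,q,s)$ the \emph{type} of $P$. We call $P$ \emph{exceptional} if
\[
s=0\ \text{ and }\ q=p,\qquad\text{or}\qquad s=1\ \text{ and }\ q\leq p+1 .
\]
Lagrangians are regarded as unparametrized submanifolds unless we speak of embeddings.

\begin{theorem}\label{ham}
Let $P,P'$ be Fano polytopes of dimension $n-2$ with $n$ facets, of types $(p,q,s)$ and $(p',q',s')$. Then $L_P$ and $L_{P'}$ are Hamiltonian isotopic if and only if either $P$ and $P'$ are equivalent, or neither is exceptional and
\begin{equation}\label{cong}
(p,q)=(p',q'),\qquad q-s\equiv\pm(q-s')\pmod p .
\end{equation}
\end{theorem}

The Lagrangians $L_k$ of \cite[Theorem 1.2]{O1}, where $0\leq k<p-1$ and $q+k>p$, are given by \eqref{L} with $b=(0,\dots,0,1,\dots,1)$, $s=p-k$, $a=p$ and $\delta=q+k-p$. None of them is exceptional. The following statements are therefore special cases of Theorem \ref{ham}.

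\begin{corollary}\label{cor}
\begin{itemize}
\item[-] $L_k$ and $L_{k'}$ are Hamiltonian isotopic if and only if $k=k'$ or $p$ divides $2n+k+k'$.
\item[-] The polytopes of $\C P^1\times\C P^2$ and of $\mathbb P(\mathcal O\oplus\mathcal O(2))\to\C P^2$ give Hamiltonian isotopic Lagrangians in $\C^5$. Thus the conjecture of \cite{OS} fails.
\item[-] For $p\geq3$, all polytopes of type $(p,p,p-1)$ give one Hamiltonian isotopy class. There are as many such polytopes as there are partitions of $p-1$.
\end{itemize}
\end{corollary}

The preprint \cite{O2} announces $p/2$ monotone embeddings of $S^{p-1}\times S^{n-p-1}\times T^2$ that are pairwise not Hamiltonian isotopic. We point out that for even $p$ and even $n>2p$, the $p/2$ submanifolds $L_k$ with even $k$ form only $\lfloor p/4\rfloor+1$ classes, because of the sign in \eqref{cong}. We make no use of \cite{O2}.

We turn to Lagrangian isotopies, along which monotonicity may be lost.

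\begin{theorem}\label{lag}
Let $P,P'$ be as in Theorem \ref{ham}.
\begin{itemize}
\item[1)] If \eqref{cong} holds, then $L_P$ and $L_{P'}$ are Lagrangian isotopic, whether or not the polytopes are exceptional.
\item[2)] Suppose that $p,q,s$ are even, that $q>p$, and that $q\not\equiv0,\pm2$ modulo $N=\gcd(p,q-s)$. If $L_P$ and $L_{P'}$ are Lagrangian isotopic, then \eqref{cong} holds and they are Hamiltonian isotopic.
\end{itemize}
\end{theorem}

For example, the types $(3,3,1)$ and $(3,3,2)$ give monotone Lagrangians in $\C^6$ that are Lagrangian isotopic but not Hamiltonian isotopic. For $p=40$ and $n=84$, the Lagrangians $L_4$ and $L_{12}$ are diffeomorphic and both have minimal Maslov number $8$, yet they are not Lagrangian isotopic.

\begin{theorem}\label{formal}
For every $m$ there are $p,q$ and $m$ monotone Lagrangian embeddings of $S^{p-1}\times S^{q-1}\times T^2$ into $\C^{p+q}$, with images among the $L_k$, such that:
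\begin{itemize}
\item[-] they have the same area class and are formally Lagrangian isotopic (in particular, they are smoothly isotopic and regularly homotopic through Lagrangian immersions);
\item[-] their images are pairwise not Lagrangian isotopic.
\end{itemize}
\end{theorem}

We know of no earlier example of closed Lagrangians in $\C^n$ with these properties.

Several ideas below are borrowed. Lagrangian suspension is classical \cite{ALP}, and passing to nearby Lagrangians to refine a numerical invariant is Chekanov's method \cite{Ch1}. Following low-area discs along a non-exact isotopy by Fukaya's trick is the approach of Shelukhin, Tonkonog and Vianna \cite{STV}. We use Kontsevich formality in the manner of Seidel \cite{Se}, and linking numbers of push-offs as in \cite{DE,Ne}. The only input from holomorphic curves in Theorem \ref{ham} is Chekanov's intersection theorem together with the monotonicity lemma. Theorems \ref{lag}(2) and \ref{formal} rely on the Fukaya algebra of a general Lagrangian \cite{Fu,FOOO}.

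We do not treat three or more quadrics, and the following question remains open:
\begin{center}
\emph{What are the Lagrangian isotopy classes of the $L_P$\\ without the hypotheses of Theorem \ref{lag}(2)?}
\end{center}

\section{Preliminary definitions and results}

We normalize the Liouville form and the symplectic form by
\[
\lambda=\frac1\pi\operatorname{Im}\sum\bar z_j\,dz_j,\qquad\omega=d\lambda .
\]
A disc of radius $r$ then has area $2r^2$. The area class of $L$ is $A=[\lambda|_L]$, and $\mu$ denotes the Maslov class. We use throughout the standard fact that a Lagrangian isotopy of a closed manifold with constant area class is induced by a compactly supported Hamiltonian isotopy.

\medskip\noindent\textbf{Definition.} Two Lagrangian embeddings are \emph{formally Lagrangian isotopic} if they are joined by a smooth isotopy $f_r$ such that the path $df_r$ can be deformed, with fixed ends and through fiberwise injective maps, to a path of Lagrangian monomorphisms.

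\medskip\noindent\textbf{Definition.} Let $J$ be an $\omega$-compatible almost complex structure that is standard at infinity. Let $\hbar(L,J)$ be the least area of a nonconstant $J$-holomorphic disc with boundary on $L$. Put $\sigma(L)=\sup_J\hbar(L,J)$.

\medskip
The number $\sigma(L)$ is a Hamiltonian isotopy invariant, and $\sigma(\varepsilon L)=\varepsilon^2\sigma(L)$.

\begin{theorem}[Chekanov \cite{Ch2}]\label{chek}
If a Hamiltonian diffeomorphism $\psi$ has Hofer norm less than $\sigma(L)$ and $\psi(L)$ is transverse to $L$, then $\#(L\cap\psi(L))\geq\dim H_*(L;\Z_2)$.
\end{theorem}

\noindent\textbf{Definition.} Let $E$ be a real vector bundle over a closed manifold $B$, with $\dim B<\dim E=n$. A \emph{tube} is a germ along $B$ of a symplectic embedding $\Psi:T^*E\to\C^n$ such that $\Psi^*\lambda$ is exact on $B$.

\begin{lemma}\label{tube}
Suppose that the differentials of two tubes along $B$ are homotopic through symplectic trivializations of $T(T^*E)|_B$. Then the tubes are joined by a smooth path of tubes.
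\end{lemma}
\begin{proof}
Restrict the tubes to a small disc bundle in $E$. We get exact Lagrangian immersions whose differentials are homotopic through Lagrangian monomorphisms. By the Gromov--Lees theorem \cite{Le,EM}, they are joined by a path of exact Lagrangian immersions. Since $2\dim B+1<2n$, generic local Hamiltonian perturbations of the sheets make $B$ embedded at all times. A neighborhood of $B$ in $E$ is then embedded as well, and Weinstein's theorem with a parameter extends the path to a path of tubes.

Each end of this path differs from the given tube by a symplectic germ that fixes $E$ pointwise. Such a germ is joined to the identity by conjugating it with the fiberwise dilations of $T^*E$.
\end{proof}

\section{Two quadrics and Lagrangian suspensions}

On $L=L(b;a,\delta)$ the functions $\varphi$ and $t$ are well defined modulo $1$. A direct computation and Mironov's formula for the Maslov class \cite{Mi,O1} give
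\begin{equation}\label{classes}
A=[a\,d\varphi+\delta\,dt],\qquad\mu=[p\,d\varphi+d\,dt],
\end{equation}
where the coefficient $d$ is $q-s$. Hence $A=\mu$ on $L_P$, and $N_{L_P}=\gcd(p,d)$. If $p,q\geq3$, then $H_1(L;\Z)=\Z^2$, and we denote by $\beta_1,\beta_2$ the basis dual to $d\varphi,dt$.

The manifold $L$ is covered by $\R^2\times S^{p-1}\times S^{q-1}$. So its homotopy type and its dimension determine the unordered pair $\{p,q\}$.

Let $g_t$, $t\in\R$, be a smooth path in $U(p)$ with $g_{t+1}=g_th$ for some $h\in O(p)$. Put
\[
H_t(z)=\tfrac1\pi\langle ig_t^{-1}\dot g_tz,z\rangle ,
\]
and call the path \emph{nonnegative} if $H_t\geq0$ for all $t$. For such a path and a closed $h$-invariant Lagrangian $K\subset\C^p$, define
\begin{equation}\label{susp}
\Sigma(g,K)=\Big\{\big(g_tz,\ e^{i\pi t}\sqrt{\delta+H_t(z)}\,u\big):\ z\in K,\ u\in S^{q-1},\ t\in\R\Big\}.
\end{equation}
The second component never vanishes, so it determines $(u,t)$ up to $(u,t+1)\sim(-u,t)$. Hence $\Sigma(g,K)$ is an embedded closed submanifold. The form $\lambda$ pulls back to
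\[
\big(\lambda|_K-H_t\,dt\big)+(\delta+H_t)\,dt=\lambda|_K+\delta\,dt .
\]
Thus $\Sigma(g,K)$ is Lagrangian, and its area class stays constant when $g$ varies. The Lagrangian $K_a=\{e^{i\pi\varphi}x:x\in\R^p,\ |x|^2=a\}$ is $O(p)$-invariant, and $L(b;a,\delta)=\Sigma(e^{-i\pi tb},K_a)$.

\begin{lemma}\label{moves}
\textbf{1)} $L(b+(1,\dots,1);a,\delta)=L(b;a,\delta+a)$.

\textbf{2)} If $\sum b_i=\sum b_i'$, then $L(b;a,\delta)$ and $L(b';a,\delta)$ are Hamiltonian isotopic.
\end{lemma}
\begin{proof}
For the first part, replace $\varphi$ by $\varphi-t$ in \eqref{L}.

For the second part, fix a nondecreasing smooth function $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Given unit vectors $v_1,\dots,v_s\in\R^p$, let $\Pi_l$ be the orthogonal projection of $\C^p$ onto $\C v_l$, and put
\[
g_t=e^{-i\pi\chi(t)\Pi_1}\cdots e^{-i\pi\chi(t)\Pi_s},\qquad 0\leq t\leq1 .
\]
The matrix $g_1$ is a product of real reflections, and $g_{t+1}=g_tg_1$ extends the path smoothly to $\R$. The operator $ig_t^{-1}\dot g_t$ is $\pi\chi'(t)$ times a sum of unitary conjugates of the $\Pi_l$. So the path is nonnegative. Since $(S^{p-1})^s$ is connected, the Hamiltonian isotopy class of $\Sigma(g,K_a)$ does not depend on the $v_l$.

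Now take the coordinate vector $e_i$ exactly $b_i$ times. Then $g_t=e^{-i\pi\chi(t)b}$, and deforming $\chi(t)$ linearly to $t$ gives $L(b;a,\delta)$. The same applies to $b'$.
\end{proof}

Let $P$ be non-exceptional. If $s=0$ then $q>p$, and if $s=1$ then $q-1>p$. In both cases $d>p$, and the first part of the lemma allows us to add $(1,\dots,1)$ to $b$. Therefore:
\begin{equation}\label{rep}
\text{if $P$ is not exceptional, then $L_P=L(b;p,q-s)$ for some $b$ with $2\leq s<q$.}
\end{equation}
Here $\min b_i$ may be positive, and $s$ has changed by a multiple of $p$. In particular $q\geq3$.

\section{Satellites of an isotropic submanifold}

In this section $s\geq2$. By Lemma \ref{moves} we may assume that $b_1=2$. This allows us to translate $K_a$ along $e_1$ arbitrarily far, after which $L$ lies in a thin neighborhood of a subcritical isotropic submanifold.

Let $h=e^{-i\pi b}\in O(p)$, so that $he_1=e_1$. Put
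\[
E_h=(S^{q-1}\times\R\times\R^p)/\big((u,t+1,x)\sim(-u,t,hx)\big).
\]
This is a vector bundle over $B=(S^{q-1}\times\R)/\!\sim$. On $Y_h=T^*E_h$ we use the coordinates $(u,\eta)\in T^*S^{q-1}$, $(t,\tau)\in T^*\R$ and $z\in\C^p$. The symplectic form has the primitive
\[
\lambda_Y=\eta\cdot du+\tau\,dt+\lambda(z).
\]
For $a>0$ and any $\delta\in\R$, consider the Lagrangian
\[
\Lambda_h(a,\delta)=\{\eta=0,\ \tau=\delta,\ z\in K_a\}\subset Y_h .
\]

For $R>0$ and small $\eta\perp u$, put $\kappa(u,\eta;t,R)=e^{i\pi t}\big(ru-\frac{i\pi}{2r}\eta\big)\in\C^q$, where $r$ is close to $\sqrt R$ and is chosen so that $|\kappa|^2=R$. Then $\kappa^*\lambda=\eta\cdot du+R\,dt$. Define
\begin{equation}\label{Psi}
\Psi_b(u,\eta;t,\tau;z)=\big(e^{-i\pi tb}(z+e_1),\ \kappa(u,\eta;t,R)\big),\qquad R=\tau+\sum b_i|(z+e_1)_i|^2 .
\end{equation}
On $B$ we have $R=2$, and $\Psi_b$ embeds $B$. Moreover $\Psi_b^*\lambda=\lambda_Y+\frac1\pi d\operatorname{Im}z_1$. Hence $\Psi_b$ is a tube. For small $\varepsilon>0$ we define the \emph{satellite}
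\[
\cS^\varepsilon_b(a,\delta)=\Psi_b\big(\Lambda_h(\varepsilon^2a,\varepsilon^2\delta)\big).
\]

\begin{lemma}\label{escape}
If $\delta>0$, then $\cS_b^\varepsilon(a,\delta)$ is Hamiltonian isotopic to $\varepsilon L(b;a,\delta)$.
\end{lemma}
\begin{proof}
The Lagrangians $K_a+ce_1$, $c\geq0$, are $h$-invariant, and their Liouville forms differ by differentials of $h$-invariant functions. So $\Sigma(e^{-i\pi tb},K_a+ce_1)$ is a Lagrangian isotopy with constant area class. For $c=0$ it is $L(b;a,\delta)$, and for $c=1/\varepsilon$ it is $\varepsilon^{-1}\cS_b^\varepsilon(a,\delta)$.
\end{proof}

The next lemma produces the sign in \eqref{cong}. It reverses the circle direction of $B$.

\begin{lemma}\label{reflect}
Let $b_1=b_1'=2$, and suppose that $d=q-s$ and $d'=q-s'$ satisfy $d+d'=jp$ with $j\in\Z$. Then for all $a>0$, $\delta\in\R$ and small $\varepsilon$, the satellites $\cS_b^\varepsilon(a,\delta)$ and $\cS^\varepsilon_{b'}(a,ja-\delta)$ are Hamiltonian isotopic.
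\end{lemma}
\begin{proof}
\textbf{1)} Identify $T_{(u,t)}(S^{q-1}\times\R)$ with $\R^q$ by sending $\partial_t$ to $u$. A symplectic trivialization of $TY_h|_B=TE_h|_B\otimes\C$ then becomes a family of symplectic matrices with
\[
G(u,t+1)=G(-u,t)\diag(h,-1).
\]
We say that it has \emph{degree} $l$ if it is homotopic to a unitary family $G(t)$, independent of $u$, along which $\arg\det G$ increases by $\pi l$ over $[0,1]$. The determinant detects $\pi_1(U(n))$, so trivializations of the same degree are homotopic.

We claim that $d\Psi_b$ has degree $d$. In \eqref{Psi}, replace $e_1$ by $ce_1$ and add $2-2c^2$ to $R$, where $c\in[0,1]$. The map stays symplectic near $B$. At $c=0$ its differential along $B$ is $\diag(e^{-i\pi tb},d\kappa)$. On $TB$, the map $d\kappa$ sends $\xi+ru$, with $\xi\perp u$, to $\sqrt2\,e^{i\pi t}(\xi+i\pi ru)$. Rotating the line $\C u$ and rescaling deforms this to multiplication by $e^{i\pi t}$. A symplectic trivialization is determined up to homotopy by its restriction to a Lagrangian subbundle. So $d\Psi_b$ is homotopic to $\diag(e^{-i\pi tb},e^{i\pi t})$, which has degree $q-s=d$.

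\textbf{2)} Let $h'=e^{-i\pi b'}$. The number $jp+s+s'=2q$ is even. Hence there is a smooth path $o_t\in SO(p)$ with $o_{t+1}=(-1)^jh'o_th$. Put $\gamma_t=e^{i\pi jt}o_t$, so that $h'\gamma_{t+1}=\gamma_th$. The formula
\[
\Theta(u,\eta;t,\tau;z)=\big(u,\eta;\ -t,\ -\tau+\lambda_z(\gamma_t^{-1}\dot\gamma_tz);\ \gamma_tz\big)
\]
defines a diffeomorphism $Y_h\to Y_{h'}$ which preserves $\lambda_Y$ and $B$. On $K_a$ we have $\lambda_z(\gamma_t^{-1}\dot\gamma_tz)=ja$, because the moment map of $O(p)$ vanishes there. Also $\gamma_tK_a=K_a$. Therefore
\[
\Theta(\Lambda_h(a,\delta))=\Lambda_{h'}(a,ja-\delta).
\]

\textbf{3)} Along $B$, the differential $d\Theta$ acts by $\gamma_t$ on $\C^p$, by $-1$ on $\C u$, and by the identity on the orthogonal complement of $\C u$ in $\C^q$. The factor $-1$ can be deformed to $1$ through unit complex numbers. Since $\Theta$ reverses $t$, the differential of the tube $\Psi_{b'}\circ\Theta$ has degree $-d'+jp=d$.

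By Lemma \ref{tube}, the tubes $\Psi_b$ and $\Psi_{b'}\circ\Theta$ are joined by a path of tubes. For each tube $\Psi$ the form $\Psi^*\lambda-\lambda_Y$ is exact near $B$. Applying the path to $\Lambda_h(\varepsilon^2a,\varepsilon^2\delta)$, we get a Lagrangian isotopy with constant area class between the two satellites.
\end{proof}

\begin{lemma}\label{small}
Let $s\geq2$ and $\delta>0$. Then $\sigma(L(b;a,\delta))\geq a$. If $p\geq3$, then equality holds. If $p,q\geq3$ and $\varepsilon$ is small, there is a $J$ for which every nonconstant disc on $\cS_b^\varepsilon(a,\delta)$ of area at most $\varepsilon^2a$ has class $\beta_1$.
\end{lemma}
\begin{proof}
Take a compatible structure $J_B$ on $T^*B$. Since $h$ is unitary, $J_B\oplus i$ is well defined on $Y_h$, and the projection $Y_h\to T^*B$ is holomorphic. Transport this structure to a fixed neighborhood $U$ of $\Psi_b(B)$ and extend it to $\C^n$.

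The satellites converge to $\Psi_b(B)$ as $\varepsilon\to0$. By the monotonicity lemma, a disc on the satellite that leaves $U$ has area at least a positive constant independent of $\varepsilon$.

Now let a disc lie in $U$. Its projection to $T^*B$ has boundary on $\{\eta=0,\ \tau=\varepsilon^2\delta\}$. The area of the projection is $\varepsilon^2\delta\oint dt=0$, so the projection is constant. Thus the disc lies in one fiber $\C^p$, with boundary on $K_{\varepsilon^2a}$. Its area is $l\varepsilon^2a$ for some integer $l\geq1$, and for $p,q\geq3$ its class is $l\beta_1$. Together with Lemma \ref{escape}, this gives the lower bound and the last statement.

For $p\geq3$, use Lemma \ref{moves} to pass to $b=(s,0,\dots,0)$. The unitary coordinate $\zeta=(z_2+iz_3)/\sqrt2$ satisfies $|\zeta|^2\leq a/2$ on $L$. So $L$ lies in a cylinder over a disc of area $a$, and its displacement energy is at most $a$. Theorem \ref{chek} gives $\sigma\leq a$.
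\end{proof}

\section{Proof of Theorem \ref{ham}}

Lemma \ref{small} fails for $s=1$ and small $\delta$. This is the reason for the exceptional polytopes.

\begin{lemma}\label{exc}
If $p\geq3$ and $b=(1,0,\dots,0)$, then $\sigma(L(b;a,\delta))\leq\delta$.
\end{lemma}
\begin{proof}
The manifold $L$ is a fiber product of two sphere bundles over $T^2$. The first belongs to a vector bundle of rank $p\geq3$, and the second is pulled back from a circle. Both have sections, so $\dim H_*(L;\Z_2)=16$. We will move $L$ with energy close to $\delta$ so that only $8$ intersection points remain.

Denote the coordinates on $\C^p\times\C^q$ by $(z,w)$. Put $z'=(z_2,\dots,z_p)$, $w''=(w_3,\dots,w_q)$ and $\zeta_\pm=(w_1\pm iw_2)/\sqrt2$. On $L$ we have $\zeta_+=e^{2\pi it}\bar\zeta_-$. If $w''\neq0$, or if both $z_1$ and $z'$ are nonzero, then these coordinates determine $t$ modulo $1$. Hence two distinct points of $L$ which differ only in $\zeta_+$ must both lie in one of the sets
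\[
Z_0=L\cap\{w''=0,\ z_1=0\},\qquad Z_1=L\cap\{w''=0,\ z'=0\}.
\]
On $Z_i$ we have $|\zeta_+|=r_i$, where $r_0^2=\delta/2$ and $r_1^2=(\delta+a)/2$. Moreover $Z_1$ is the $3$-torus $\{|z_1|^2=a,\ |\zeta_\pm|=r_1\}$.

Let $\ell_i(X)=2\sqrt{r_i^2-X^2}$. Given $\epsilon>0$, choose a smooth function $k:\R\to(0,\infty)$ such that:
\begin{itemize}
\item[-] $k>\ell_0$ on $[-r_0,r_0]$, and $\frac2\pi\int_\R k<\delta+\epsilon$;
\item[-] the graphs of $k$ and $\ell_1$ meet in exactly two points, transversally.
\end{itemize}
Let $\psi$ act on $\zeta_+=X+iY$ by $Y\mapsto Y+k(X)$ and fix the other coordinates. It is generated by a Hamiltonian of oscillation less than $\delta+\epsilon$, which we cut off far from $L$.

The shear has no fixed points. It displaces the circle $|\zeta_+|=r_0$. It takes the circle $|\zeta_+|=r_1$ to a curve that meets this circle transversally in two points. Therefore $L\cap\psi(L)=Z_1\cap\psi(Z_1)$ is a union of two $2$-tori.

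This intersection is clean. Indeed, at a point of $Z_1$ we have
\[
TL=TZ_1\oplus e^{i\pi\varphi}\R^{p-1}\oplus e^{i\pi t}\R^{q-2},
\]
where the last two summands lie in the coordinates $z'$ and $w''$. Let a point and its image under $\psi$ both lie in $Z_1$. They have the same $\zeta_-$ and different $\zeta_+$, so their values of $t$ differ modulo $1$. They have the same $z_1$, so their values of $\varphi$ differ modulo $1$ too. Hence the corresponding summands of $TL$ and $T\psi(L)$ intersect trivially.

An arbitrarily small perturbation by a Morse function on the two tori leaves $8$ transverse intersection points. By Theorem \ref{chek}, $\sigma(L)\leq\delta+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ham}]
Equivalent polytopes give the same Lagrangian up to a permutation of coordinates. Suppose next that neither polytope is exceptional and that \eqref{cong} holds. If the sign is $+$, then $s\equiv s'\pmod p$ and we apply Lemma \ref{moves}. If the sign is $-$, choose presentations as in \eqref{rep} and write $d+d'=jp$. We then apply Lemmas \ref{moves}, \ref{escape} and \ref{reflect} with $a=p$ and $\delta=d$, noting that $ja-\delta=d'$.

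Conversely, let $L_P$ and $L_{P'}$ be Hamiltonian isotopic. Then $\{p,q\}=\{p',q'\}$. Let $m\leq M$ be these two numbers. A polytope with $s\leq1$ is determined by its type. The exceptional types are $(M,m,1)$, and also $(m,m,0)$ if $M=m$, and $(m,m+1,1)$ if $M=m+1$.

\textbf{1)} The types $(m,m,0)$ and $(m,m+1,1)$ have $N_L=m$. Every other type with the same pair $\{p,q\}$ has either $d<m$, or $s=0$ and $N_L=\gcd(m,m+1)=1$. So its minimal Maslov number is less than $m$. Thus if one of $P,P'$ has one of these two types, then so does the other.

\textbf{2)} Suppose that $P$ has type $(M,m,1)$. If $M=2$, the only other type is $(2,2,0)$, which has been excluded. If $M\geq3$, then $\sigma(L_P)\leq m-1$ by Lemma \ref{exc}. On the other hand, every non-exceptional type has $\sigma\geq m$ by \eqref{rep} and Lemma \ref{small}. So $P'$ has the same type as $P$.

\textbf{3)} Suppose that neither polytope is exceptional, and use presentations as in \eqref{rep}. Then $q,q'\geq3$. If $m=2$, it follows that $p=p'=2$, and $N_L=\gcd(2,d)$ determines $d$ modulo $2$.

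Let $m\geq3$. Lemma \ref{small} gives $p=\sigma(L_P)=\sigma(L_{P'})=p'$. Let $\psi$ be a Hamiltonian diffeomorphism with $\psi(L_P)=L_{P'}$. For small $\alpha\in H^1(L_P;\R)$ put
\[
L^\alpha_P=L\big(b;\,p+\alpha(\beta_1),\,d+\alpha(\beta_2)\big).
\]
This Lagrangian is $C^1$-close to $L_P$ and has area class $A+\alpha$. In a Weinstein neighborhood of $L_{P'}$, the Lagrangians $\psi(L_P^\alpha)$ and $L_{P'}^{\psi_*\alpha}$ are graphs of cohomologous closed forms. So they are Hamiltonian isotopic, and Lemma \ref{small} yields
\[
p+\alpha(\beta_1)=p+(\psi_*\alpha)(\beta_1')
\]
for all small $\alpha$. Hence $\psi_*\beta_1=\beta_1'$, and then $\psi_*\beta_2=\pm\beta_2'+j\beta_1'$ for some integer $j$. Evaluating the Maslov class gives $d=\pm d'+jp$.
\end{proof}

\section{Proof of Theorem \ref{lag}}

Changing $\delta$ in $L(b;a,\delta)$ or in $\cS_b^\varepsilon(a,\delta)$ is a Lagrangian isotopy, and so is rescaling. Hence Lemma \ref{moves} lets us add any positive multiple of $p$ to $s$ without changing the Lagrangian isotopy class. In particular we may assume that $s,s'\geq2$. Part 1) now follows from Lemmas \ref{moves}, \ref{escape} and \ref{reflect}.

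We prove part 2). The number $N$ is even, so the hypothesis on $q$ forces $N\geq8$. We have $\{p',q'\}=\{p,q\}$ and $N_{L_{P'}}=N$. Since $N$ divides $p'$ and does not divide $q$, we get $p'=p$. Then $s'$ is even, and neither polytope is exceptional. By Lemmas \ref{moves} and \ref{escape}, there is a Lagrangian isotopy $L_r$, $r\in[0,1]$, whose ends are the monotone satellites of $L_P$ and $L_{P'}$. We will show that it takes $\beta_1$ to $\beta_1'$. As in the previous section this implies \eqref{cong}, and Theorem \ref{ham} completes the proof.

By Lemma \ref{moves} and \cite[Theorem 1.2]{O1}, the underlying manifold is $\cN=S^{p-1}\times S^{q-1}\times T^2$ (see also Section \ref{last}). We identify each $L_r$ with $\cN$ and denote its area class by $A_r$. The harmonic forms of a product metric form an exterior algebra $H=\Lambda V$. Here $V$ has a basis $\theta_1,\theta_2,y_1,y_2$ of degrees $1,1,p-1,q-1$. The hypotheses imply:
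\begin{equation}\label{deg}
\text{if $H^l\neq0$ and $l\equiv-1$ mod $N$, then $l=p-1$; if $H^l\neq0$ and $l\equiv0$ mod $N$, then $l\in\{0,p\}$.}
\end{equation}
Indeed, the degrees of the multiples of $y_2$ are congruent to $q-2$, $q-1$, $q$ or $q+1$.

\subsection*{The Fukaya algebra}

We place the isotopy in a symplectic torus $\C^n/(\text{lattice})$ so large that every $L_r$ is displaceable. There are no holomorphic spheres, and Lemma \ref{small} holds there with the same proof. We label discs by their boundary classes in $H_1(\cN;\Z)$. For a tame $J$, or a path of such structures, let $G$ be the monoid generated by the classes of holomorphic discs. Its nonzero elements have positive area, and only finitely many have area below a given bound.

We use the following results, with complex coefficients. For (F1)--(F3) see \cite{Fu}, and also \cite{STV} for the labelling by homology classes. For (F4) see \cite{FOOO,FOOO2}.
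\begin{itemize}
\item[(F1)] There is a curved $A_\infty$ structure $\mathfrak m_k=\sum_{\beta\in G}T^\beta\mathfrak m_{k,\beta}$, $k\geq0$, on $H$. The map $\mathfrak m_{k,\beta}$ has degree $2-k-\mu(\beta)$, and the part with $\beta=0$ is the exterior algebra. Different choices of $J$ and of perturbations give pseudo-isotopic structures. In particular these are gauge equivalent, by Hochschild cochains with labels in $G\setminus0$, where $G$ belongs to a path joining the two choices.
\item[(F2)] (Fukaya's trick.) Fix $r_0$ and $J$. For $r$ near $r_0$, push $J$ forward by a diffeomorphism $C^1$-close to the identity that takes $L_{r_0}$ to $L_r$. The result is tame, and one obtains the same $G$ and the same operations $\mathfrak m_{k,\beta}$ for $L_r$ as for $L_{r_0}$.
\item[(F3)] (Divisor axiom.) For $\beta\neq0$, inserting $l$ copies of $\theta\in H^1$ among the inputs in all possible ways multiplies $\mathfrak m_{k,\beta}$ by $\theta(\beta)^l/l!$.
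\item[(F4)] Let $\mathfrak m_0=0$ and let the Lagrangian be displaceable. Then for every character $\rho:H_1(\cN;\Z)\to\C^*$, the differential $\sum\rho(\beta)T^{A(\beta)}\mathfrak m_{1,\beta}$ is acyclic over the Novikov field.
\end{itemize}

For non-monotone $L_r$ the curvature $\mathfrak m_0$ need not vanish, so we cannot work with Floer cohomology directly. We use instead Kontsevich's formality theorem \cite{Ko}, in the form given in \cite[Section 3]{Se}.
\begin{itemize}
\item[(K)] There is a $GL(V)$-equivariant $L_\infty$ quasi-isomorphism $\mathcal U$ from the formal polyvector fields $\C[[V]]\otimes\Lambda V$, with the Schouten bracket, to the Hochschild cochains of $\Lambda V$. Evaluating $\mathcal U_1(\Pi)$ on $(\xi,\dots,\xi)$, $\xi\in V$, and summing over all arities gives $\Pi(\xi)$. If $\Pi_i$ is an $h_i$-vector field, then $\mathcal U_l(\Pi_1,\dots,\Pi_l)$ takes inputs from $V$ to $\Lambda^{\sum h_i-2l+2}V$. With pronilpotent coefficients, $\mathcal U$ induces a bijection on gauge classes of Maurer--Cartan elements.
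\end{itemize}

\subsection*{Leading classes}

Let $v_1,v_2,\xi_1,\xi_2$ be the coordinates on $V$ dual to $\theta_1,\theta_2,y_1,y_2$. Give them degrees $0,0,2-p,2-q$. The resulting grading differs from the usual one by the weights of a one-parameter subgroup of $GL(V)$. So $\mathcal U$ respects it.

By (K), the structure $\mathfrak m$ is gauge equivalent to the image $\mathcal U_*\Pi$ of a Maurer--Cartan element
\[
\Pi=\sum_{\beta\in G\setminus0}T^\beta\Pi_\beta,\qquad\deg\Pi_\beta=2-\mu(\beta).
\]
By (F1), $\Pi$ is independent of all choices up to the action of $\exp(\operatorname{ad}X)$, where $X=\sum_{\beta\neq0}T^\beta X_\beta$ and $\deg X_\beta=1-\mu(\beta)$. Since $p$, $q$ and $\mu$ are even, $\Pi$ consists of even polyvector fields and $X$ of odd ones. Consequently the function part $W$ of $\Pi$ changes only by the exponential of the vector field part $X^{(1)}$ of $X$.

A monomial of $W_\beta$ containing $\xi_1^i\xi_2^j$ satisfies
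\begin{equation}\label{mon}
\mu(\beta)=2+i(p-2)+j(q-2).
\end{equation}
Let $I=(\xi_1,\xi_2)$. Neither $2$ nor $q$ is divisible by $N$, so
\[
W\equiv f\,\xi_1\pmod{I^2},\qquad f=\sum_{\mu(\beta)=p}T^\beta f_\beta(v).
\]
We call $\beta$ a \emph{leading class} of $L_r$ if it has least area $A_r$ among the classes with $f_\beta\neq0$.

\begin{lemma}\label{lead}
The set of leading classes does not depend on any choices.
\end{lemma}
\begin{proof}
The derivations $X_\beta^{(1)}$ preserve degrees modulo $N$. The degrees of $\xi_1$ and $\xi_2$ are congruent to $2$ and $2-q$, which are nonzero and distinct modulo $N$. Hence $X^{(1)}$ preserves $I$, and it sends $\xi_1$ to a multiple of $\xi_1$ modulo $I^2$. So $\exp X^{(1)}$ changes each term $T^\beta f_\beta$ only by terms with labels in $\beta+(G\setminus0)$. These have larger area.
\end{proof}

\begin{lemma}\label{mono}
If $L_r$ is monotone, then $f_\beta\neq0$ for exactly one $\beta$.
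\end{lemma}
\begin{proof}
Now $\mu(\beta)$ is a positive multiple of $N$ for all $\beta\in G\setminus0$. Put $\xi=v_1\theta_1+v_2\theta_2+\xi_1y_1$ and work modulo $\xi_1^2$.

\textbf{1)} Let $\mathfrak m'$ be any structure gauge equivalent to $\mathfrak m$ over $G$, and let $\beta\neq0$. On inputs from $H^1$, the operation $\mathfrak m'_{k,\beta}$ takes values in degree $2-\mu(\beta)<0$. If one input is replaced by $y_1$, the degree is $p-\mu(\beta)$, and by \eqref{deg} the value vanishes unless $\mu(\beta)=p$. Therefore
\[
\sum_k\mathfrak m'_k(\xi,\dots,\xi)=f^{\mathfrak m'}\xi_1\cdot1,\qquad f^{\mathfrak m'}=\sum_{\mu(\beta)=p}T^\beta f^{\mathfrak m'}_\beta(v).
\]

A gauge equivalence gives an $A_\infty$ isomorphism $\mathrm{id}+\sum_{\beta\neq0}T^\beta F_{k,\beta}$, where $F_{k,\beta}$ has degree $1-k-\mu(\beta)$. Suppose that all inputs of $F_{k,\beta}$ lie in $H^1$, except possibly one equal to $y_1$ or to $1$. The value then has degree $1-\mu(\beta)$, $p-1-\mu(\beta)$ or $-\mu(\beta)$, so it vanishes by \eqref{deg}. The morphism equation evaluated on $\xi$ now gives $f^{\mathfrak m'}=f^{\mathfrak m}$.

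\textbf{2)} Take $\mathfrak m'=\mathcal U_*\Pi$. The contribution of $\mathcal U_1$ to $f^{\mathfrak m'}$ is $f$. Suppose that a term $\mathcal U_l(\Pi_1,\dots,\Pi_l)$ with $l\geq2$ contributes, where $\Pi_i$ is the $h_i$-vector part of some $\Pi_{\beta^i}$. Then $\sum\mu(\beta^i)=p$ and $\sum h_i=2l-2$. The $h_i$ are even, so one of them is $0$. This gives a nonzero $W_\beta$ with $N\leq\mu(\beta)<p$, which contradicts \eqref{mon} because $q>p$. Hence $f=f^{\mathfrak m}$.

\textbf{3)} By (F3), we have $f_\beta(v)=f_\beta(0)\exp\big((v_1\theta_1+v_2\theta_2)(\beta)\big)$. Also $\mathfrak m_{1,\beta}(y_1)=f_\beta(0)\cdot1$. For degree reasons $\mathfrak m_0=0$, and $1$ is closed for the differential of (F4). So $1$ is exact. This differential is graded modulo $N$, and by \eqref{deg} the primitive can be taken to be a multiple of $y_1$. All classes with $\mu=p$ have the same area. Thus the finite sum $\sum_\beta\rho(\beta)f_\beta(0)$ is nonzero for every character $\rho$. A Laurent polynomial without zeros on $(\C^*)^2$ is a monomial.
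\end{proof}

\begin{proof}[End of the proof of Theorem \ref{lag}]
For $L_0$, use the structure $J$ of Lemma \ref{small}. The class given by Lemma \ref{mono} lies in $G$ and has Maslov index $p$, hence area $\varepsilon^2p$. So it is $\beta_1$. In the same way, the unique leading class of $L_1$ is $\beta_1'$.

Let $\mathcal T$ be the set of $r$ for which $\beta_1$ is the unique leading class of $L_r$, and let $r_0$ lie in the closure of $\mathcal T$. By (F2) and Lemma \ref{lead}, a single series $f$ computes the leading classes for all $r$ near $r_0$. Its support contains $\beta_1$ and lies on the line $\beta_1+\Z\nu$, where $\nu$ generates $\ker\mu$.

If $A_{r_0}(\nu)\neq0$, then the sign of $A_r(\nu)$ is constant near $r_0$. The leading class is then the same extreme point of the support for all these $r$.

If $A_{r_0}(\nu)=0$, then $A_{r_0}=c\mu$. Here $c>0$, since $\beta_1\in G$ and $\mu(\beta_1)=p$. So $L_{r_0}$ is monotone, and the support is a single point by Lemma \ref{mono}.

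In both cases $\mathcal T$ contains a neighborhood of $r_0$. Hence $\mathcal T=[0,1]$, and the isotopy takes $\beta_1$ to $\beta_1'$.
\end{proof}

\section{Proof of Theorem \ref{formal}}\label{last}

Let $l$ be an odd prime, and put $p=8l$ and $q=p+4$. For $1\leq j\leq(l-1)/2$, consider $L_k$ with $k=8j-4$, so that $d=8j$. All these Lagrangians have $N=8$, and $q\equiv4\pmod 8$. By Theorem \ref{lag} they are pairwise not Lagrangian isotopic. We will parametrize them by $\cN=S^{p-1}\times S^{q-1}\times T^2$ so that they fall into at most $16$ formal classes. Taking $l$ large then proves the theorem.

\begin{lemma}
These Lagrangians have parametrizations $\iota_j:\cN\to\C^n$ with a common area class, whose differentials are homotopic through Lagrangian monomorphisms.
\end{lemma}
\begin{proof}
The numbers $p,q,k$ are even, so we can group the coordinates in pairs on which $b$ is constant. Let $\varrho(\alpha)$ be the real rotation of each pair by the angle $\alpha$. The matrix
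\[
G(\varphi,t)=\diag\big(e^{i\pi(\varphi-tb)}\varrho(\pi(\varphi-tb)),\ e^{i\pi t}\varrho(\pi t)\big)\in U(n)
\]
is $1$-periodic in $\varphi$ and $t$, and $\det G=e^{i\pi(p\varphi+dt)}$. Let $\mathcal R\subset\R^n$ be the intersection of quadrics in \eqref{L}, identified with $S^{p-1}\times S^{q-1}$ by rescaling $x$ and $u$. Then $\iota(x,u,\varphi,t)=G(\varphi,t)(x,u)$ parametrizes $L_k$.

The map $G^{-1}d\iota$ is the inclusion on $T\mathcal R$. It sends $\partial_\varphi$ and $\partial_t$ to $i\pi(x,0)$ and $i\pi(-bx,u)$, up to summands in $T\mathcal R$. Shrink these summands to zero, and then deform $b$ linearly to $0$ and $\delta$ to $1$. At every stage the image is the Lagrangian plane $T\mathcal R\oplus i(T\mathcal R)^\perp$. So $d\iota$ is homotopic to $GF$, where $F$ does not depend on $j$.

Choose $C_j\in SL_2(\Z)$ with $(p,d)C_j=(8,0)$, and put $\iota_j=\iota\circ(\mathrm{id}\times C_j)$. The classes $A=\mu$ now agree for all $j$. The maps $G\circ C_j:T^2\to U(n)$ have equal determinants, so they are homotopic because $SU(n)$ is $2$-connected. Finally, the linear map $C_j$ is joined to the identity in $SL_2(\R)$.
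\end{proof}

Let $e$ be a nonzero constant vector field on $T^2$, regarded as a vector field on $\cN$. Then $i\,d\iota_j(e)$ is a normal field of $\iota_j$. We claim:
\begin{equation}\label{link}
\text{the push-off of any $(n-1)$-cycle along $i\,d\iota_j(e)$ has linking number $0$ with $\iota_j(\cN)$.}
\end{equation}
Indeed, the tangent field $(-iz,0)$ also projects to a nonzero constant field on $T^2$. So it is homotopic to $d\iota_j(e)$ through nowhere vanishing tangent fields, and our normal field is homotopic to $(z,0)$. Since $|z|^2=p$ on $L_k$, the maps $(z,w)\mapsto(cz,w)$, $c>1$, carry the push-off in the complement of $L_k$ out of a large ball. This proves \eqref{link}.

The number $n$ is even and at least $6$. By Haefliger and Hirsch \cite{HH}, the smooth isotopy classes of embeddings $\cN\to\C^n$ are in bijection with $H_1(\cN;\Z_2)$, so there are four of them. It remains to show that the $\iota_j$ in one smooth class form at most four formal classes.

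Fix one of them and call it $\iota_*$. Choose a smooth isotopy from $\iota_*$ to $\iota_j$, and a path of Lagrangian monomorphisms from $d\iota_j$ back to $d\iota_*$. Trivialize $T\cN$. The two paths form a loop $c_j$, based at $d\iota_*$, in the space of maps from $\cN$ to the Stiefel manifold $V_{2n,n}$. If $c_j$ and $c_{j'}$ are homotopic, then $\iota_j$ and $\iota_{j'}$ are formally Lagrangian isotopic.

The manifold $V_{2n,n}$ is $(n-1)$-connected. For even $n$ its group $\pi_n$ is $\Z$, and $\pi_{n+1}$ has order $4$ \cite{Pa}. So the first obstruction to contracting $c_j$ is a class $o_j\in H^{n-1}(\cN;\Z)$. The loops with $o_j=0$ form at most $|H^n(\cN;\pi_{n+1})|=4$ homotopy classes.

We show that $o_j=0$. The bundle of orthogonal complements over $V_{2n,n}$ restricts to $TS^n$ on the sphere that generates $\pi_n$. Hence its Euler class is twice a generator. For $Z\in H_{n-1}(\cN;\Z)$, the pullback of this bundle by $c_j$ therefore has Euler number $\pm2o_j(Z)$ on $Z\times S^1$.

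Over the Lagrangian path $F_r$, the pullback has the nowhere vanishing section $iF_r(e)$. Over the smooth isotopy, we transport $i\,d\iota_*(e)$ by an ambient isotopy to a normal field of $\iota_j$. The Euler number is, up to sign, the difference of the linking numbers of the push-offs of $Z$ along this field and along $i\,d\iota_j(e)$. Both vanish by \eqref{link}. Since the homology of $\cN$ is torsion free, $o_j=0$. \qed

\end{document}
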